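\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ttx}{\mathtt x}
\newcommand{\tty}{\mathtt y}
\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\delta_{\mathrm{diag}}}
\newcommand{\dnu}{\,\frac{d\nu}{\nu}}
\newcommand{\nn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
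\newcommand{\NN}[1]{\llbracket #1\rrbracket}

\title{The generalized KPZ equation by a flow without cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chandra and Ferdinand on local well-posedness of the generalized KPZ equation in the full subcritical regime. We keep the flow equation, but replace its hierarchy of cumulants by a single estimate for a scalar stationary field, which follows from the Gaussian spectral gap inequality. The initial condition is handled without any non-stationary stochastic objects.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the generalized Kardar--Parisi--Zhang (gKPZ) equation
\begin{equation}\label{eq:formal}
(\partial_{x_0}-\Delta)\psi=b(\psi)+\sum_{i=1}^n d_i(\psi)\partial_{\ttx_i}\psi+\sum_{i,j=1}^n g_{ij}(\psi)\partial_{\ttx_i}\psi\,\partial_{\ttx_j}\psi+h(\psi)\xi
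\end{equation}
for a real function $\psi$ of $x=(x_0,\ttx)\in[0,1]\times\T^n$.

\begin{assumption}\label{ass:noise}
The noise $\xi$ is a centred Gaussian field on $\R\times\T^n$, white in time, with spatial covariance $(1-\Delta)^{1-n/2-\alpha}$, where $0\vee(1/2-n/4)<\alpha\le1$.
\end{assumption}

The solution is expected to have H\"older regularity just below $\alpha$, so the products in \eqref{eq:formal} require renormalization. A local theory was first obtained with regularity structures \cite{Hai14,CH16,BHZ19,BCCH21}. Its stochastic estimates were later simplified by means of the spectral gap inequality \cite{LOTT24,HS24,BB23}. A general paracontrolled treatment is given in \cite{BMo26}, and global existence for $n=1$ is studied in \cite{SS26}.

The renormalization group approach began with \cite{Kup16,KM17}. Duch \cite{Duc25a,Duc25b} extended it to the full subcritical regime using Polchinski's flow equation \cite{Pol84}. Chandra and Ferdinand \cite{CF24a} adapted his method to \eqref{eq:formal}, and theirs is the work closest to ours. Later developments include \cite{CF24b,BMi25,FMM26}.

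\subsection{Main results}

Let $\rho\in C_c^\infty(\R^{1+n})$ be non-negative, even in space and of integral one. Put $\rho_\eps(x)=\eps^{-n-2}\rho(x_0/\eps^2,\ttx/\eps)$ and $\xi_\eps=\rho_\eps*\xi$. Let $S_\eps[\psi]$ be the right side of \eqref{eq:formal} with $\xi_\eps$ in place of $\xi$, plus the counterterm $\mathfrak c_\eps(\psi)$ defined in \eqref{eq:counterterm}. The counterterm is a finite linear combination, with deterministic coefficients, of products of derivatives of $g_{ij}$ and $h$. For $\eps\in(0,1]$ and smooth $\varpi_\eps$ we consider
\begin{equation}\label{eq:reg}
(\partial_{x_0}-\Delta)\psi_\eps=S_\eps[\psi_\eps],\qquad\psi_\eps(0,\cdot)=\varpi_\eps .
\end{equation}
Solutions are classical, with $\psi_\eps$ and $\nabla\psi_\eps$ continuous up to time $0$. We write $H\varpi(x)=e^{x_0\Delta}\varpi(\ttx)$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:noise} hold, let $\beta\in(0,\alpha)$ and $\Gamma=\lfloor6/\beta\rfloor$, and let $b,d_i,g_{ij},h$ be of class $C^{7\Gamma+1}$. Suppose that $(\varpi_\eps)_{\eps\in(0,1]}$ is bounded in $\cC^\beta(\T^n)$ and converges there as $\eps\downarrow0$. Then there is a random $T\in(0,1]$ such that, almost surely, \eqref{eq:reg} has a unique solution on $[0,T]$ for every $\eps\in(0,1]$, and $\psi_\eps$ converges in $\cC^\beta([0,T]\times\T^n)$ as $\eps\downarrow0$.

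The time $T$ can be chosen uniformly over a ball of initial data in $\cC^\beta(\T^n)$. On this ball the solution is a Lipschitz function of the initial datum, uniformly in $\eps$.
\end{theorem}

Without gradient terms, convergence of the initial data in the supremum norm is enough.

\begin{theorem}\label{thm:gpam}
Let Assumption~\ref{ass:noise} hold, let $d_i=g_{ij}=0$, and let $b,h$ be of class $C^{7\Gamma+1}$ with $\Gamma=\lfloor12/\alpha\rfloor$. Suppose that $(\varpi_\eps)$ is bounded and convergent in $L^\infty(\T^n)$. Then there is a random $T\in(0,1]$ such that, almost surely, \eqref{eq:reg} has a unique solution on $[0,T]$ for every $\eps\in(0,1]$, and $\psi_\eps-H\varpi_\eps$ converges in $\cC^{\alpha-\eta}([0,T]\times\T^n)$ for every $\eta\in(0,\alpha)$.
\end{theorem}

\begin{remark}
These are the two main theorems of \cite{CF24a}, with the same counterterm (Remark~\ref{rem:same}) and weaker hypotheses. There $\beta=\alpha-\kappa$ is restricted to a subinterval of $[\alpha/2,\alpha)$, and the number of derivatives asked of the coefficients is exponential in $1/\alpha$. In that range we need at most $84/\alpha+1$.
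\end{remark}

\subsection{The flow approach}

One removes from $\psi_\eps$ its scales below $\mu$, obtaining a field $\psi_\mu$, and writes $S_\eps[\psi_\eps]=F_\mu[\psi_\mu]+R_\mu$. The effective force $F_\mu$ solves a truncated flow equation in $\mu$, and $R_\mu$ is a remainder. We take the following from earlier work:
\begin{itemize}
\item the flow, the use of resolvents as test kernels, and the Taylor expansion of expectations, from \cite{Duc25a};
\item the truncation with a remainder, from \cite{DGR23};
\item elementary differentials as coordinates, and a linear time weight on the remainder, from \cite{CF24a}.
\end{itemize}
Three things are done differently.

\emph{The fluctuations.} We write each coefficient of $F_\mu$ as an integral of terms containing one scalar stationary field, and we follow the $L^1$ norm of the Malliavin derivative of that field. This norm obeys the Leibniz rule and does not increase under averaging. Stationarity lets us use it in the spectral gap inequality. As a result, averaging a fluctuation from scale $\nu$ to scale $\mu$ gains $(\nu/\mu)^{2-\alpha-\theta}$, where $\theta$ is any number larger than $0\vee(1-n/2-\alpha)$. The worst product has size $\nu^{2\alpha-2}$, so the scales can be summed if $\theta<\alpha$. Such a $\theta$ exists precisely under the lower bound in Assumption~\ref{ass:noise}.

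This replaces the flow equations for cumulants in \cite{Duc25a,CF24a}, and the second induction that follows them. The idea of an induction based on the spectral gap is due to \cite{LOTT24}. In that setting the derivative is estimated through a reconstruction theorem, which we do not need. We are not aware of an earlier use of the spectral gap to close the flow equation.

\emph{The initial time.} We use $F_\mu$ only at times larger than a multiple of $\mu^2$. This suffices because a distribution of regularity above $-2$ can be estimated across a time slice by a Whitney decomposition, as in \cite[Section~6]{Hai14}. The non-stationary force of \cite[Section~5]{CF24a} is therefore not needed. We also replace the fixed point problem by one stability estimate for classical solutions.

\emph{The coordinates.} Trees were used in the flow approach in \cite{CF24b,BMi25}. Ours record the order in which they were assembled, in the manner of \cite{GN85}. The flow equation of each tree then has a single term, and there are no symmetry factors.

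Apart from classical facts on the heat equation and on Sobolev spaces, the only result we quote is the spectral gap inequality \eqref{eq:SG}.

\subsection{Notations}

Let $\Lambda=\R\times\T^n$. We view functions on $\Lambda$ as periodic functions on $\R^{1+n}$. Convolution kernels are defined on $\R^{1+n}$ and periodized when needed. Points and multi-indices have the parabolic sizes $|x|=|x_0|^{1/2}+|\ttx|$ and $|l|=2l_0+l_1+\dots+l_n$, and $\cC^\beta$ is the H\"older space for this distance. We put $\nabla_0=\mathrm{Id}$ and $\nabla_i=\partial_{\ttx_i}$ for $1\le i\le n$. Scales $\mu,\nu$ always lie in $(0,1]$.

Let $G$ be the heat kernel, extended by zero to negative times. Fix a smooth non-decreasing $\chi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and set
\[
J_\mu(z)=-\mu\partial_\mu\big[\chi(z_0/\mu^2)\big]G(z).
\]
This kernel is even in space and supported in $\mu^2\le z_0\le2\mu^2$. Moreover $\int_0^1J_\nu\dnu=G$ for $z_0\le1$. By scaling, for all $l$ and $p$,
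\begin{equation}\label{eq:J}
\int(1+|z|/\mu)^p\,|\partial^lJ_\mu(z)|\,dz\lesssim\mu^{2-|l|}.
\end{equation}
We fix $\beta$ and $\Gamma$ as in Theorem~\ref{thm:main}, put $r=6\Gamma$, and use the norms
\[
\|u\|_{C_\mu}=\sum_{|l|\le r}\mu^{|l|}\|\partial^lu\|_{L^\infty},\qquad
\|\varphi\|_{W_\mu}=\sum_{|l|\le r+2}\mu^{|l|}\|\partial^l\varphi\|_{L^1}.
\]

\section{Setting up the flow approach}

\subsection{Coordinates}

A \emph{vertex function} is a function $a(q_0,\dots,q_n)$ given as a function of $q_0$ times a monomial in $q_1,\dots,q_n$. We write $a[\phi]=a(\nabla_0\phi,\dots,\nabla_n\phi)$.

\begin{definition}
A \emph{tree} $\tau$ carries a list $(a_1,\dots,a_k)$ of vertex functions and two integers $j,e$. Trees are defined recursively.
\begin{itemize}
\item The \emph{elementary} trees have one vertex. They are $\Xi$, with vertex function $h(q_0)$ and $(j,e)=(1,0)$, and the trees with vertex functions $b(q_0)$, $d_i(q_0)q_i$ and $g_{ii'}(q_0)q_iq_{i'}$, which have $(j,e)=(0,2)$.
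\item A \emph{composite} tree is a quadruple $\tau=(\sigma,v,i,\sigma')$. Here $\sigma,\sigma'$ are trees, $v$ is a vertex of $\sigma$, and $i$ is either $0$ or the index of a variable in the monomial of $a_v$. The list of $\tau$ is that of $\sigma$, with $a_v$ replaced by $\partial_{q_i}a_v$, followed by that of $\sigma'$. We set
\[
j(\tau)=j(\sigma)+j(\sigma'),\qquad e(\tau)=e(\sigma)+e(\sigma')-(i\wedge1).
\]
\end{itemize}
Let $\ell(\tau)$ be the total degree of the monomials of $\tau$. The \emph{scaling} and the \emph{weight} of $\tau$ are
\[
|\tau|=\alpha j+e-2,\qquad w(\tau)=|\tau|+2-(1-\beta)\ell .
\]
We only use the finite set $\cT$ of trees with $k\le\Gamma$.
\end{definition}

\begin{lemma}\label{lem:count}
Every tree $\tau\ne\Xi$ has $j+e\ge2$. A composite tree with $|\tau|\le0$ has $j\ge1$ and $e\le1$. Every tree satisfies $\ell\le e$, $\;k\le2(j+e)-1$, and
\begin{equation}\label{eq:w}
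w(\tau)\ge\alpha\wedge2\beta,\qquad w(\tau)\ge\beta(k+1)/2 .
\end{equation}
\end{lemma}

\begin{proof}
The inequalities $\ell\le e$ and $2(j+e)\ge k+1+\ell$ hold for elementary trees. They pass to composite trees because $\ell$ obeys the same recursion as $e$. In particular $j+e\ge2$ when $k\ge2$. If $j=0$, induction gives $e\ge k+1$, so a composite tree with $j=0$ has $|\tau|\ge1$. If $j\ge1$ and $|\tau|\le0$, then $e<2$. Finally $w\ge\alpha j+\beta e\ge\beta(j+e)$, which gives \eqref{eq:w}.
\end{proof}

\subsection{The flow equation and the counterterm}

To each $\tau\in\cT$ we attach random measures $\Pi^\tau_\mu=\Pi^\tau_{\eps,\mu}$ on $\Lambda^k$. Write points of $\Lambda^k$ as $\mathbf x=(x^1,\dots,x^k)$, and let $\langle\diag,f\rangle=\int_\Lambda f(x,\dots,x)\,dx$. If a random measure $B$ is stationary under simultaneous translation of its variables, its \emph{expected mass} $\mathsf m(B)$ is defined by
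\[
\E\langle B,\varphi\otimes1\otimes\dots\otimes1\rangle=\mathsf m(B)\int\varphi .
\]

\begin{definition}\label{def:Pi}
Set $\Pi^\Xi_\mu=\xi_\eps$, and $\Pi^\tau_\mu=1$ for the other elementary trees. For $\tau=(\sigma,v,i,\sigma')$ set
\begin{equation}\label{eq:Pi}
B^\tau_\nu(\mathbf x,\mathbf x')=\Pi^\sigma_\nu(\mathbf x)\,\nabla_iJ_\nu(x^v-x'^1)\,\Pi^{\sigma'}_\nu(\mathbf x'),\qquad
\Pi^\tau_\mu=c^\tau_\eps\,\diag+\int_0^\mu B^\tau_\nu\dnu .
\end{equation}
The constant is
\begin{equation}\label{eq:c}
c^\tau_\eps=-\int_0^1\mathsf m(B^\tau_\nu)\dnu\quad\text{if }|\tau|\le0\text{ and }e(\tau)=0,\qquad c^\tau_\eps=0\quad\text{otherwise}.
\end{equation}
\end{definition}

The following three properties hold by induction on $k$.
\begin{enumerate}
\item[(P1)] $\Pi^\tau_\mu$ is a finite sum of deterministic translation-invariant measures, each multiplied by a product of some of the $\xi_\eps(x^v)$. These measures have total variation $O_\eps(1)$ per unit volume in $x^1$. The same is true of $B^\tau_\nu$ with $O_\eps(\nu)$, by \eqref{eq:J}. Hence the integrals in \eqref{eq:Pi} and \eqref{eq:c} converge.
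\item[(P2)] On the support of $\Pi^\tau_\mu$ we have $0\le x^1_0-x^v_0\le2(k-1)\mu^2$ for all $v$.
\item[(P3)] Let $\iota$ be the reflection $\ttx\mapsto-\ttx$ in all variables. Replacing $\xi$ by $\xi\circ\iota$ turns $\Pi^\tau_\mu$ into $(-1)^e\,\Pi^\tau_\mu\circ\iota$, and likewise for $B^\tau_\nu$. Since $\xi\circ\iota$ has the law of $\xi$, the measure $\E B^\tau_\nu$ has parity $(-1)^e$.
\end{enumerate}

The \emph{effective force} is $F_\mu=\sum_{\tau\in\cT}F^\tau_\mu$, where
\begin{equation}\label{eq:F}
\langle F^\tau_\mu[\phi],\varphi\rangle=\big\langle\Pi^\tau_\mu,\;\varphi\,a_1[\phi]\otimes a_2[\phi]\otimes\dots\otimes a_k[\phi]\big\rangle .
\end{equation}
Its derivative $\D F^\sigma_\mu[\phi]u$ in the direction $u$ is the sum over $(v,i)$ of the expressions \eqref{eq:F} in which $a_v[\phi]$ is replaced by $(\partial_{q_i}a_v)[\phi]\nabla_iu$. For $u=J_\mu F^{\sigma'}_\mu[\phi]$, the term $(v,i)$ is $\mu\partial_\mu F_\mu^{(\sigma,v,i,\sigma')}[\phi]$ by \eqref{eq:Pi}. Summing over $\cT$ gives the truncated flow equation
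\begin{equation}\label{eq:flow}
\mu\partial_\mu F_\mu=\D F_\mu\,J_\mu F_\mu-I_\mu,\qquad
I_\mu=\sum_{\substack{\sigma,\sigma'\in\cT\\k(\sigma)+k(\sigma')>\Gamma}}\D F^\sigma_\mu\,J_\mu F^{\sigma'}_\mu .
\end{equation}
We define the counterterm by
\begin{equation}\label{eq:counterterm}
\mathfrak c_\eps(q_0)=\sum_{\tau\text{ composite}}c^\tau_\eps\prod_{v}a_v(q_0).
\end{equation}
Only trees with $e=0$ and $j\le2/\alpha$ contribute. By Lemma~\ref{lem:count} they have $\ell=0$ and $k<4/\alpha$, so they belong to $\cT$, and $\mathfrak c_\eps$ does not depend on $\beta$. By (P1), $F_\mu[\phi]=S_\eps[\phi]+O_\eps(\mu)$, locally uniformly in time and uniformly over bounded $(\phi,\nabla\phi)$.

\begin{remark}\label{rem:same}
The flow \eqref{eq:flow} uses the same cut-off kernels as \cite{CF24a}. Their stationary coefficients are the symmetrized sums of our $\Pi^\tau$ over trees with the same vertex functions, up to order and numerical factors. Their scaling is $|\tau|$. Their renormalization condition, that the expected mass vanishes at $\mu=1$, is \eqref{eq:c}. They also allow constants for $e=1$, and for first spatial moments when $e=0$. These vanish by (P3), so \eqref{eq:counterterm} is their counterterm.
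\end{remark}

\subsection{Norms for stochastic objects}

For a measure $\Pi$ on $\Lambda^k$, let $\|\Pi\|_\mu$ be the best constant in
\begin{equation}\label{eq:norm}
|\langle\Pi,\varphi f_1\otimes f_2\otimes\dots\otimes f_k\rangle|\le\|\Pi\|_\mu\,\|\varphi\|_{W_\mu}\prod_v\|f_v\|_{C_\mu},
\end{equation}
where $\varphi$ is supported in $[0,1]\times\T^n$. For a family $\Pi=(\Pi^\tau_\mu)$ put
\[
\NN\Pi_\eta=\max_{\tau\in\cT}\sup_\mu\mu^{\eta-|\tau|}\|\Pi^\tau_\mu\|_\mu .
\]
Let $\Pi_\eps$ denote the family $(\Pi^\tau_{\eps,\mu})$. The following is proved in Section~\ref{sec:prob}.

\begin{theorem}\label{thm:sto}
For every $\eta>0$, the random variable $\mathcal N_\eta=\NN{\Pi_1}_\eta+\int_0^1\NN{\partial_\eps\Pi_\eps}_\eta\,d\eps$ has finite expectation. In particular, almost surely, $\sup_\eps\NN{\Pi_\eps}_\eta\le\mathcal N_\eta<\infty$ and $\NN{\Pi_\eps-\Pi_{\eps'}}_\eta\to0$ as $\eps,\eps'\downarrow0$.
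\end{theorem}

\section{Deterministic analysis}

Fix $T\in(0,1]$, and put $L=2\Gamma+1$ and $\delta=\frac13(\beta\wedge(\alpha-\beta))$. Let $|u|_\mu$ be the supremum of $\langle u,\varphi\rangle$ over $\varphi\in C_c^\infty(\Lambda)$ with $\|\varphi\|_{W_\mu}\le1$. Define $|u|_{\mu,s}$ in the same way, with $\varphi$ supported in $(s,T)\times\T^n$. Both quantities are non-increasing in $\mu$ and bounded by $\|u\|_{L^\infty}$. Set
\[
\|u\|_{\beta-2}=\sup_\mu\mu^{2-\beta}|u|_\mu .
\]
By \eqref{eq:J}, for every $l$,
\begin{equation}\label{eq:Ju}
\|\partial^lJ_\mu u\|_{L^\infty}\lesssim\mu^{2-|l|}|u|_\mu .
\end{equation}
The increment of $J_\nu u$ between $x$ and $x'$ is thus $\lesssim\nu^\beta(1\wedge|x-x'|/\nu)\|u\|_{\beta-2}$. Integrating in $\nu$ gives, for bounded $u$ supported in positive times,
\begin{equation}\label{eq:schauder}
\|Gu\|_{\cC^\beta([0,1]\times\T^n)}\lesssim\|u\|_{\beta-2}.
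\end{equation}

\subsection{The remainder and its flow}

\begin{definition}
A \emph{datum} is a triple $(\Pi_\eps,\varpi,f)$, where $\varpi$ is smooth and $f=\one_{(0,T)}S_\eps[\psi]$ for a solution $\psi$ of \eqref{eq:reg} on $[0,T]$ started from $\varpi$. We also allow the trivial datum $(0,\varpi,0)$. A datum $(\Pi,\varpi,f)$ is \emph{$M$-admissible} if
\[
\NN\Pi_\delta\le M,\qquad\|\varpi\|_{\cC^\beta}\le M,\qquad\|f\|_{\beta-2}\le1 .
\]
Its effective field and its remainder are
\[
\psi_\mu=H\varpi+\int_\mu^1J_\nu f\dnu\quad(x_0>0),\qquad R_\mu=f-F_\mu[\psi_\mu]\quad(L\mu^2<x_0<T).
\]
\end{definition}

From now on $F_\mu$, $\D F_\mu$ and $I_\mu$ are evaluated at $\psi_\mu$. As $f$ is bounded, \eqref{eq:J} shows that $\psi_\mu-\psi$ and its gradient are $O_\eps(\mu)$ on $(0,T]$. Hence $R_\mu=O_\eps(\mu)$ uniformly. Combining $\mu\partial_\mu\psi_\mu=-J_\mu f$ with \eqref{eq:flow} gives
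\begin{equation}\label{eq:R}
R_\mu=\int_0^\mu\big(I_\nu+\D F_\nu\,J_\nu R_\nu\big)\dnu\qquad\text{for }2L\mu^2<x_0<T .
\end{equation}
By (P2), the right side only involves $R_\nu$ at times where it is defined. All of this also holds for the trivial datum, whose remainder is zero. We measure the remainder by
\[
\|R\|_*=\sup\big\{s\,\mu^{-\beta}|R_\mu|_{\mu,s}:\ L\mu^2\le s<T\big\},
\]
which is finite because $R_\mu=O_\eps(\mu)$.

\begin{lemma}\label{lem:force}
Consider an $M$-admissible datum, and let $\tau\in\cT$ and $\eta>0$. With constants depending on $M$ and $\NN\Pi_\eta$, but not on $T$,
\begin{align}
|F^\tau_\mu|_{\mu,s}&\lesssim\mu^{w(\tau)-2-\eta}&&(s\ge L\mu^2),\label{eq:Ftau}\\
|\D F^\tau_\mu J_\mu u|_{\mu,s}&\lesssim\mu^{w(\tau)-\beta-\eta}\,|u|_{\mu,s/2}&&(s\ge2L\mu^2).\label{eq:DFtau}
\end{align}
Consequently, for $s\ge L\mu^2$ in the first bound and $s\ge2L\mu^2$ in the other two,
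\begin{equation}\label{eq:three}
|F_\mu|_{\mu,s}\lesssim_M\mu^{\beta-2+\delta},\qquad
|\D F_\mu J_\mu u|_{\mu,s}\lesssim_M\mu^{\delta}|u|_{\mu,s/2},\qquad
|I_\mu|_{\mu,s}\lesssim_M\mu^{\beta+\delta}.
\end{equation}
For two $M$-admissible data, the differences of these quantities satisfy \eqref{eq:three} with the additional factor $\NN{\Pi-\Pi'}_\delta+\|\varpi-\varpi'\|_{\cC^\beta}+\|f-f'\|_{\beta-2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:Ju} and the smoothing of the heat flow, on $\{x_0\ge\mu^2\}$ we have
\begin{equation}\label{eq:psimu}
\|\psi_\mu\|_{C_\mu}+\mu^{1-\beta}\|\nabla\psi_\mu\|_{C_\mu}\lesssim\|\varpi\|_{\cC^\beta}+\|f\|_{\beta-2}.
\end{equation}
The vertex functions and their first derivatives are of class $C^{r+1}$. By the chain rule, such a function $a$ with a monomial of degree $m$ satisfies $\|a[\psi_\mu]\|_{C_\mu}\lesssim_M\mu^{(\beta-1)m}$ on this set. With the same power of $\mu$, it is Lipschitz in $(\varpi,f)$.

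Test \eqref{eq:F} against $\varphi$ supported in $(s,T)$. By (P2), we may multiply every vertex function by a cut-off in time that equals $1$ on $[s-(2\Gamma-2)\mu^2,T]$, is supported in $(s-(2\Gamma-1)\mu^2,T+\mu^2)$, and is bounded in $C_\mu$. Then \eqref{eq:norm} gives the bound $\mu^{|\tau|-\eta+(\beta-1)\ell}$, which is \eqref{eq:Ftau}.

On the support of the cut-off, $J_\mu u$ only depends on $u$ in the time interval $(s-L\mu^2,T)\subset(s/2,T)$. So there $\|\nabla_iJ_\mu u\|_{C_\mu}\lesssim\mu^{2-(i\wedge1)}|u|_{\mu,s/2}$. The term $(v,i)$ of $\D F^\tau_\mu J_\mu u$ is therefore bounded by $|u|_{\mu,s/2}$ times $\mu^{w-\eta}$ if $i=0$. If $i\ne0$, one monomial loses a degree and the power is $\mu^{w-\beta-\eta}$. This proves \eqref{eq:DFtau}.

Now take $\eta=\delta$. The first two bounds in \eqref{eq:three} follow from $w\ge\alpha\wedge2\beta=\beta+3\delta$. For a term of $I_\mu$, \eqref{eq:w} gives $w(\sigma)+w(\sigma')-\beta\ge\beta(\Gamma+1)/2\ge3$. By \eqref{eq:Ftau} and \eqref{eq:DFtau}, this term is $\lesssim\mu^{1-2\delta}\le\mu^{\beta+\delta}$.

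Each quantity is multilinear in the kernels and in the functions $a[\psi_\mu]$. Changing one factor at a time gives the bounds on differences.
\end{proof}

The next lemma passes from bounds away from the initial time to a global bound.

\begin{lemma}\label{lem:whitney}
Let $u$ be a bounded function. If $u$ vanishes outside a time interval $I$, then $\|u\|_{\beta-2}\le|I|^{1-\beta/2}\|u\|_{L^\infty}$. If $u$ vanishes outside $(0,T)$, then
\[
\|u\|_{\beta-2}\lesssim\sup_\mu\mu^{2-\beta}|u|_{\mu,2L\mu^2}.
\]
\end{lemma}

\begin{proof}
Let $\|\varphi\|_{W_\mu}\le1$. The fundamental theorem of calculus in time gives
\begin{equation}\label{eq:slab}
\mu^{|l|}\|\one_I\,\partial^l\varphi\|_{L^1}\le|I|/\mu^2\qquad(|l|\le r).
\end{equation}
Thus $|u|_\mu\le(1\wedge|I|/\mu^2)\|u\|_{L^\infty}$, which proves the first claim.

For the second, let $\omega_\nu(x_0)=\chi\big(x_0/(3L\nu^2)\big)\,\chi\big((T-x_0)/\nu^2\big)$. This function is supported in $(2L\nu^2,T)$ and tends to $\one_{(0,T)}$ as $\nu\downarrow0$, so
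\[
\langle u,\varphi\rangle=\langle u,\omega_\mu\varphi\rangle-\int_0^\mu\langle u,\varphi\,\nu\partial_\nu\omega_\nu\rangle\dnu .
\]
We have $\|\omega_\mu\varphi\|_{W_\mu}\lesssim1$. The function $\nu\partial_\nu\omega_\nu$ is supported in two intervals of length $O(\nu^2)$, so $\|\varphi\,\nu\partial_\nu\omega_\nu\|_{W_\nu}\lesssim(\nu/\mu)^2$. Indeed, use \eqref{eq:slab} when $|l|\le1$, and $\nu^{|l|}\le(\nu/\mu)^2\mu^{|l|}$ when $|l|\ge2$. It remains to note that $\int_0^\mu(\nu/\mu)^2\nu^{\beta-2}\dnu\lesssim\mu^{\beta-2}$.
\end{proof}

\begin{proposition}\label{prop:stab}
For every $M\ge1$ there is $T_M\in(0,1]$ such that the following holds for $T\le T_M$. Every $M$-admissible datum satisfies $\|f\|_{\beta-2}+\|R\|_*\le1/2$, and any two satisfy
\[
\|f-f'\|_{\beta-2}\le\mathsf d:=\NN{\Pi-\Pi'}_\delta+\|\varpi-\varpi'\|_{\cC^\beta}.
\]
\end{proposition}

\begin{proof}
Put $X=\|f-f'\|_{\beta-2}+\|R-R'\|_*$, which is finite, and $K=(1+\|R'\|_*)(X+\mathsf d)$. The difference of the integrands in \eqref{eq:R} is
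\[
(I_\nu-I'_\nu)+\D F_\nu J_\nu(R_\nu-R'_\nu)+(\D F_\nu-\D F'_\nu)J_\nu R'_\nu .
\]
For $2L\nu^2\le s<T$, Lemma~\ref{lem:force} bounds its norm $|\cdot|_{\nu,s}$ by a constant times $\nu^{\beta+\delta}s^{-1}K$. Integrating in $\nu$ and using $\mu\le\sqrt T$, we get
\begin{equation}\label{eq:far}
s\,\mu^{-\beta}|R_\mu-R'_\mu|_{\mu,s}\lesssim T^{\delta/2}K\qquad(2L\mu^2\le s<T).
\end{equation}
Insert this, with $s=2L\mu^2$, into $f-f'=(F_\mu-F'_\mu)+(R_\mu-R'_\mu)$. Then \eqref{eq:three} and Lemma~\ref{lem:whitney} give $\|f-f'\|_{\beta-2}\lesssim T^{\delta/2}K$.

For $L\mu^2\le s\le2L\mu^2$ and $s<T$, we read the same identity the other way:
\[
s\,\mu^{-\beta}|R_\mu-R'_\mu|_{\mu,s}\lesssim\|f-f'\|_{\beta-2}+\mu^\delta K\lesssim T^{\delta/2}K .
\]
Altogether,
\[
X\le C_MT^{\delta/2}\,(1+\|R'\|_*)(X+\mathsf d).
\]
Choose $T_M$ so that $C_MT_M^{\delta/2}\le1/(4+4M)$. If the primed datum is $(0,\varpi,0)$, then $R'=0$ and $\mathsf d\le M$, so $X\le1/2$. This is the first claim. For a general pair we now know that $\|R'\|_*\le1/2$, so $X\le\frac12(X+\mathsf d)$.
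\end{proof}

\subsection{Convergence of the solution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M\ge1$ be the least integer bounding $\mathcal N_\delta$ and the norms of the initial data. We show that $T_M$ is the required time.

Fix $\eps$. By Picard iteration, \eqref{eq:reg} has a unique maximal solution $\psi$, and its lifetime $T^*$ is finite only if its $C^1(\T^n)$ norm blows up. For $T<T^*$ with $T\le T_M$, put $f_T=\one_{(0,T)}S_\eps[\psi]$. By Lemma~\ref{lem:whitney}, $\|f_T\|_{\beta-2}$ is continuous in $T$ and vanishes at $T=0$. By Proposition~\ref{prop:stab}, it takes no value in $(1/2,1]$. It therefore stays below $1/2$, and $\psi=H\varpi_\eps+Gf_T$ stays bounded by \eqref{eq:schauder}.

Let $A=1+\sup_{x_0\le T}|\nabla\psi|$. Then $|f_T|\lesssim_\eps A^2$, so $|\nabla J_\nu f_T|\lesssim_\eps(\nu A^2)\wedge\nu^{\beta-1}$ by \eqref{eq:J} and \eqref{eq:Ju}. Splitting the integral over scales at $\nu=A^{-2/(2-\beta)}$ gives
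\[
A\lesssim_\eps A^{(2-2\beta)/(2-\beta)}.
\]
The exponent is less than one, so $A$ is bounded independently of $T$. Hence $T^*>T_M$.

All these solutions thus give $M$-admissible data on $[0,T_M]$. By Proposition~\ref{prop:stab} and \eqref{eq:schauder}, any two of them satisfy
\[
\|\psi-\psi'\|_{\cC^\beta([0,T_M]\times\T^n)}\lesssim\NN{\Pi_\eps-\Pi_{\eps'}}_\delta+\|\varpi-\varpi'\|_{\cC^\beta}.
\]
This gives the Lipschitz dependence and, by Theorem~\ref{thm:sto}, the convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gpam}]
Take $\beta=\alpha/2$. No vertex function depends on the gradient, so only the bound on $\|\psi_\mu\|_{C_\mu}$ in \eqref{eq:psimu} is used. That bound holds with $\|\varpi\|_{L^\infty}$ in place of $\|\varpi\|_{\cC^\beta}$. The argument above then gives existence on $[0,T_M]$ and shows that $f_\eps$ is Cauchy for $\|\cdot\|_{\beta-2}$.

Now $w\ge\alpha$ for all trees, and $\|R\|_*\le1/2$. Let $\eta\in(0,\alpha)$ and $s=2L\mu^2<T_M$. By Lemma~\ref{lem:force} and \eqref{eq:R}, uniformly in $\eps$,
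\[
|f_\eps|_{\mu,s}\lesssim\mu^{\alpha-2-\eta}+\int_0^\mu\big(\nu^{\beta+\delta}+\nu^{\alpha-\eta}s^{-1}\big)\dnu\lesssim\mu^{\alpha-2-\eta}.
\]
Lemma~\ref{lem:whitney} and \eqref{eq:schauder} hold with any exponent in $(0,1)$ in place of $\beta$. So $f_\eps$ is bounded for every norm $\|\cdot\|_{\alpha-\eta-2}$, and by interpolation it is Cauchy for each of them. We conclude by applying \eqref{eq:schauder} to $\psi_\eps-H\varpi_\eps=Gf_\eps$.
\end{proof}

\section{Probabilistic analysis}\label{sec:prob}

It remains to prove Theorem~\ref{thm:sto}. Fix $\eta>0$. By Assumption~\ref{ass:noise} we can choose $\theta$ with
\[
0\vee(1-n/2-\alpha)<\theta<\alpha .
\]
For $\gamma>0$ put $\bar\alpha=\alpha-\gamma$, $\varsigma=n/2+\bar\alpha-1$ and $|\tau|_\gamma=|\tau|-2\gamma j(\tau)$. We take $\gamma$ so small that
\begin{equation}\label{eq:par}
\varsigma\ne0,\qquad-\varsigma<\theta<\alpha-3\gamma,\qquad4\gamma\Gamma<\eta,
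\end{equation}
and that $|\tau|_\gamma>0$ for every $\tau\in\cT$ with $|\tau|>0$. Below, $p$ is any positive even integer and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

The variance of $\langle\xi,u\rangle$ is at most $\|u\|_{\mathcal H}^2:=\int\|u(t,\cdot)\|^2_{H^{-\varsigma}(\T^n)}dt$. The Gaussian spectral gap inequality \cite[Proposition~3.1]{NPR09} therefore gives, for every $X$ in the Malliavin--Sobolev space $\mathbb D^{1,p}$,
\begin{equation}\label{eq:SG}
\|X-\E X\|_p\le\sqrt{p-1}\;\big\|\,\|\partial X/\partial\xi\|_{\mathcal H}\big\|_p .
\end{equation}

\subsection{Averaging a stationary field}

Let $\cP_\mu=1+\mu^2(\partial_{x_0}-\Delta)$. Its inverse is convolution with the probability density
\[
Q_\mu(z)=\mu^{-2}e^{-z_0/\mu^2}G(z).
\]
Let $\mathcal Y$ be the smallest algebra of random fields on $\Lambda$ that contains the constants and the fields $\varrho*\xi$ with $\varrho\in C_c^\infty$, and is stable under translations and under all $Q_\mu$. Its elements are stationary and polynomial in $\xi$. For $Y\in\mathcal Y$, define
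\[
Z(x,z)=\frac{\partial Y(x)}{\partial\xi(x+z)}.
\]
For each $z$, the field $Z(\cdot,z)$ is stationary. For any stationary field $U$ put
\[
\|U\|_{\mu,p}=\|U(0)\|_p+\sup_{\tty\ne0}(\mu/|\tty|)^\theta\,\|U(0,\tty)-U(0)\|_p ,
\]
and for $Y\in\mathcal Y$ put
\[
\|Y\|'_{\mu,p}=\int_\Lambda\|Z(\cdot,z)\|_{\mu,p}\,dz,\qquad
\nn Y_{\mu,p}=\|Y\|_{\mu,p}+\mu^{\bar\alpha-2}\|Y\|'_{\mu,p}.
\]
These quantities do not change when $Y$ is translated. The Leibniz rule and the inequalities of H\"older and Minkowski give, for $\nu\le\mu$,
\begin{equation}\label{eq:alg}
\nn{Y_1Y_2}_{\mu,p}\le\nn{Y_1}_{\mu,2p}\nn{Y_2}_{\mu,2p},\qquad
\|Q_\mu Y\|'_{\mu,p}\le\|Y\|'_{\mu,p}\le(\mu/\nu)^\theta\|Y\|'_{\nu,p}.
\end{equation}

The next lemma is our only use of the spectral gap.

\begin{lemma}\label{lem:avg}
For $Y\in\mathcal Y$ and $\nu\le\mu$,
\[
\nn{Q_\mu(Y-\E Y)}_{\mu,p}\lesssim_p\mu^{\bar\alpha-2}\|Y\|'_{\mu,p}\le(\nu/\mu)^{2-\bar\alpha-\theta}\,\nn Y_{\nu,p}.
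\]
\end{lemma}

\begin{proof}
In view of \eqref{eq:alg}, we only need to bound $\|Q_\mu(Y-\E Y)\|_{\mu,p}$ by $\mu^{\bar\alpha-2}\|Y\|'_{\mu,p}$. For deterministic $\varphi$, the derivative of $\int\varphi Y$ is $\int(\varphi Z(\cdot,z))(\cdot-z)\,dz$. The norm of $\mathcal H$ is translation invariant, so \eqref{eq:SG} and Minkowski's inequality give
\begin{equation}\label{eq:mink}
\Big\|\int\varphi\,(Y-\E Y)\Big\|_p\lesssim\int_\Lambda\Big(\int_\R\big\|\,\|\varphi(t,\cdot)Z(t,\cdot,z)\|_{H^{-\varsigma}}\big\|_p^2\,dt\Big)^{1/2}dz .
\end{equation}
Let $G_t$ be the heat kernel on $\T^n$ at time $t$, and let $\kappa_t$ be $G_t$ or $\sqrt t\,\partial_{\ttx_i}G_t$. Then $|\kappa_t|+\sqrt t\,|\nabla\kappa_t|\lesssim G_{2t}$. We claim that, for any time slice of a stationary field $U$,
\begin{equation}\label{eq:slice}
\big\|\,\|\kappa_tU\|_{H^{-\varsigma}}\big\|_p^2\lesssim(t\wedge\mu^2)^{\bar\alpha-1}\|U\|_{\mu,p}^2 .
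\end{equation}

If $\varsigma>0$, the kernel of $(1-\Delta)^{-\varsigma}$ is non-negative, being a mixture of heat kernels. Write $\|\kappa_tU\|^2_{H^{-\varsigma}}$ as a double integral against this kernel and take the norm of $L^{p/2}(\Omega)$ inside. The left side of \eqref{eq:slice} is then $\lesssim\|U(0)\|_p^2\|G_{2t}\|^2_{H^{-\varsigma}}$. By Fourier series, $\|G_{2t}\|^2_{H^{-\varsigma}}\lesssim1+t^{\bar\alpha-1}$.

If $\varsigma<0$, then $n=1$ and $-\varsigma<\theta<1$. We use
\[
\|u\|^2_{H^{-\varsigma}}\lesssim\|u\|_{L^2}^2+\int_\R\|u(\cdot+\tty)-u\|^2_{L^2}\,|\tty|^{2\varsigma-1}d\tty .
\]
For $u=\kappa_tU$, the increment has norm in $L^p(\Omega;L^2(\T))$ at most a constant times
\[
\|G_{2t}\|_{L^2}\,\|U\|_{\mu,p}\,\Big(1\wedge\frac{|\tty|}{\sqrt t\wedge\mu}\Big)^\theta .
\]
Since $\|G_{2t}\|_{L^2}^2\lesssim1+t^{-1/2}$, integrating in $\tty$ gives the bound $(t\wedge\mu^2)^{\varsigma-1/2}\|U\|^2_{\mu,p}$. As $\varsigma-1/2=\bar\alpha-1$, the claim follows.

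Now apply \eqref{eq:mink} to $\varphi(x)=Q_\mu(-x)$. By \eqref{eq:slice},
\[
\|Q_\mu(Y-\E Y)(0)\|_p\lesssim\|Y\|'_{\mu,p}\Big(\int_0^\infty\mu^{-4}e^{-2t/\mu^2}(t\wedge\mu^2)^{\bar\alpha-1}dt\Big)^{1/2}\lesssim\mu^{\bar\alpha-2}\|Y\|'_{\mu,p}.
\]
For the increment by $\tty$, the kernel $G_t$ is replaced by $G_t(\cdot+\tty)-G_t$. This is a difference of two translates of $G_t$, and also an average of translates of $\tty\cdot\nabla G_t$. By stationarity, \eqref{eq:slice} holds for translates of $\kappa_t$. The integrand therefore gains the factor $1\wedge|\tty|^2/t\le|\tty|^{2\theta}t^{-\theta}$. The integral still converges because $\theta<\bar\alpha$, and the bound gains $(|\tty|/\mu)^\theta$.
\end{proof}

\subsection{Atoms}

\begin{definition}
An \emph{atom} at scale $\mu$ is a random distribution on $\Lambda^k$ of the form
\[
f\longmapsto\int_\Lambda Y(x)\,\mu^{|l|}(\partial^lf)(x+y^1,\dots,x+y^k)\,dx .
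\]
Here $Y\in\mathcal Y$, $l$ is a multi-index in all $k$ variables, and $y\in(\R^{1+n})^k$ satisfies $y^1=0$. The atom has \emph{order} $|l|$ and \emph{$p$-size} $(1+|y|/\mu)^p\nn Y_{\mu,p}$, where $|y|=\max_v|y^v|$.

We write $\Pi=O^m_\mu(A)$ if $\Pi$ is the integral, over some $\sigma$-finite measure space, of a measurable family of atoms at scale $\mu$ of order at most $m$, and the integral of their $p$-sizes is $\lesssim_pA$ for every $p$.
\end{definition}

For such a decomposition, let $V(x)$ be the integral of $|Y(x)|$ over the family. Then $\|V(x)\|_p\lesssim A$, so $V$ is almost surely locally integrable. The decomposition thus converges absolutely for all $f$ with bounded derivatives and compact support in $x^1$. The decompositions built below are explicit, so they depend measurably on the scale $\nu$. Integrating over $\nu$ only enlarges the measure space.

\begin{lemma}\label{lem:atoms}
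Let $\nu\le\mu$, $B=O^m_\nu(A)$ and $B'=O^{m'}_\nu(A')$.
\begin{enumerate}
\item[(a)] $B(\mathbf x)\,\nabla_iJ_\nu(x^v-x'^1)\,B'(\mathbf x')=O_\nu^{m+m'}\big(\nu^{2-(i\wedge1)}AA'\big)$.
\item[(b)] $B-\E B=O^{m+2}_\mu\big((\nu/\mu)^{2-\bar\alpha-\theta}A\big)$.
\item[(c)] $\E B=O^m_\mu(A)$ and $|\mathsf m(B)|\lesssim A$.
\item[(d)] If $\E B$ has parity $(-1)^e$ with $e\in\{0,1\}$, then
\[
\E B=\mathsf m(B)\,\diag+O^{m\vee3}_\mu\big((\nu/\mu)^{2-e}A\big),
\]
and $\mathsf m(B)=0$ when $e=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take one atom of $B$ and one of $B'$, with base points $x$ and $x+z$. By the Leibniz rule, their contribution is a finite linear combination of terms
\[
\int_{\R^{1+n}}dz\;\nu^{|l_1|}(\partial^{l_1}\nabla_iJ_\nu)(y^v-z)\int_\Lambda Y(x)Y'(x+z)\,\nu^{|l_2|}(\partial^{l_2}f)(x+y,\,x+z+y')\,dx
\]
with $|l_1|+|l_2|\le m+m'$. The inner integral is an atom with field $YY'(\cdot+z)$. We bound its $p$-size using \eqref{eq:alg} and $|z|\le|y|+|y^v-z|$, and integrate in $z$ using \eqref{eq:J}.

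(b) In each atom write $Y-\E Y=\cP_\mu Q_\mu(Y-\E Y)$, and move $\cP_\mu$ onto $f$ by integration by parts. Then use Lemma~\ref{lem:avg} and $\nu^{|l|}\le\mu^{|l|}$.

(c) The field $\E Y$ is constant, so $\nn{\E Y}_{\mu,p}=|\E Y|\le\nn Y_{\nu,p}$. Also $\mathsf m(B)$ is the integral of $\E Y$ over the atoms with $l=0$.

(d) Put $\bar f(y)=\int_\Lambda f(x+y^1,\dots,x+y^k)\,dx$. Then $\langle\E B,f\rangle$ is the integral over the atoms of $\E Y\,\nu^{|l|}\partial^l\bar f(y)$. By parity we may replace $\bar f$ by
\[
\bar f_e=\tfrac12\big(\bar f+(-1)^e\bar f\circ\iota\big).
\]
The constant $\bar f_e(0)$ contributes $\mathsf m(B)\bar f_e(0)$. If $e=0$ then $\bar f_e(0)=\langle\diag,f\rangle$. If $e=1$ then $\bar f_e(0)=0$, and $\mathsf m(B)=0$ by parity.

All derivatives of $\bar f_e-\bar f_e(0)$ of parabolic order less than $2-e$ vanish at $0$. When $|l|<2-e$, apply the fundamental theorem of calculus once or twice along the segment $[0,y]$. This writes $\nu^{|l|}\partial^l(\bar f_e-\bar f_e(0))(y)$ as an integral of terms $\nu^{|l'|}\partial^{l'}\bar f_e(\lambda y)$, with $\lambda\in[0,1]$ and $2-e\le|l'|\le3$, against a measure of total variation $\lesssim(1+|y|/\nu)^3$.

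Every term now has order at least $2-e$. It is therefore a sum of two atoms at scale $\mu$ with constant fields, multiplied by a factor at most $(\nu/\mu)^{2-e}$.
\end{proof}

\subsection{The induction}

To treat $\partial_\eps\Pi_\eps$ at the same time, we let each of the $j$ copies of $\Xi$ in $\tau$ carry its own field $\varrho*\xi$, with $\varrho\in C_c^\infty$ even in space. Definition~\ref{def:Pi} and (P1)--(P3) are unchanged. The kernel $\Pi^\tau_\mu$, including its constant $c^\tau$, is multilinear and continuous in these $j$ mollifiers. Put
\[
[\varrho]=\sup_\mu\mu^\gamma\|Q_\mu*\varrho\|_{L^1}.
\]

\begin{proposition}\label{prop:ind}
Let $\tau\in\cT$, and suppose that all its mollifiers satisfy $[\varrho]\le1$. Then $\Pi^\tau_\mu=O^{6k-2}_\mu(\mu^{|\tau|_\gamma})$. If $\tau$ is composite, then also $B^\tau_\mu=O^{6k-4}_\mu(\mu^{|\tau|_\gamma})$. The constants are uniform in $\mu$ and in the mollifiers.
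\end{proposition}

\begin{proof}
We argue by induction on $k$. For $\tau=\Xi$, write $\varrho*\xi=\cP_\mu^2Y$ with $Y=Q_\mu(Q_\mu*\varrho*\xi)$. Since $\|Q_\mu*\varrho*\xi\|'_{\mu,p}\le\|Q_\mu*\varrho\|_{L^1}\le\mu^{-\gamma}$, Lemma~\ref{lem:avg} gives
\[
\nn Y_{\mu,p}\lesssim\mu^{\bar\alpha-2-\gamma}=\mu^{|\Xi|_\gamma}.
\]
Integrating $\cP_\mu^2$ by parts gives atoms of order at most $4$. The other elementary trees are single atoms with $Y=1$.

Let $\tau=(\sigma,v,i,\sigma')$. We have $|\tau|_\gamma=|\sigma|_\gamma+|\sigma'|_\gamma+2-(i\wedge1)$, so Lemma~\ref{lem:atoms}(a) gives the bound on $B^\tau_\nu$. Write
\[
\Pi^\tau_\mu=\int_0^\mu(B^\tau_\nu-\E B^\tau_\nu)\dnu+\Big(c^\tau\diag+\int_0^\mu\E B^\tau_\nu\dnu\Big).
\]

\emph{The fluctuation.} By Lemma~\ref{lem:count}, $|\tau|_\gamma\ge2(\alpha-2\gamma)-2$. Hence, by \eqref{eq:par},
\[
|\tau|_\gamma+2-\bar\alpha-\theta\ge\alpha-3\gamma-\theta>0 .
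\]
Lemma~\ref{lem:atoms}(b) shows that the first integral has size $\int_0^\mu(\nu/\mu)^{2-\bar\alpha-\theta}\nu^{|\tau|_\gamma}\dnu\lesssim\mu^{|\tau|_\gamma}$.

\emph{The expectation.} If $|\tau|>0$, then $c^\tau=0$ and $|\tau|_\gamma>0$, so Lemma~\ref{lem:atoms}(c) suffices. If $|\tau|\le0$, then $j\ge1$ and $e\le1$, so $|\tau|_\gamma<0<|\tau|_\gamma+2-e$. By (P3), Lemma~\ref{lem:atoms}(d) and \eqref{eq:c}, the bracket equals
\[
-\Big(\int_\mu^1\mathsf m(B^\tau_\nu)\dnu\Big)\diag+O_\mu^{6k-4}\Big(\int_0^\mu(\nu/\mu)^{2-e}\nu^{|\tau|_\gamma}\dnu\Big).
\]
Since $|\mathsf m(B^\tau_\nu)|\lesssim\nu^{|\tau|_\gamma}$, both integrals are $\lesssim\mu^{|\tau|_\gamma}$.
\end{proof}

\subsection{Pathwise bounds}

\begin{proof}[Proof of Theorem~\ref{thm:sto}]
Take $p>n+2$ with $(n+2)/p<\eta/2$, and let $p'$ be the conjugate exponent. Suppose that $\Pi=O^r_\mu(A)$, and let $V$ be the integral of $|Y|$ over its atoms. Since $y^1=0$ in each atom, the left side of \eqref{eq:norm} is at most a constant times
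\[
\|V\|_{L^p([0,1]\times\T^n)}\sum_{|l|\le r}\mu^{|l|}\|\partial^l\varphi\|_{L^{p'}}\prod_v\|f_v\|_{C_\mu}.
\]
We have $\|Q_\mu\|_{L^{p'}}\lesssim\mu^{-(n+2)/p}$. Writing $\partial^l\varphi=Q_\mu\cP_\mu\partial^l\varphi$ and using Young's inequality, we bound the sum over $l$ by $\mu^{-(n+2)/p}\|\varphi\|_{W_\mu}$. Therefore
\begin{equation}\label{eq:path}
\E\|\Pi\|_\mu\lesssim\mu^{-\eta/2}A .
\end{equation}

Norms at comparable scales are equivalent. For $\lambda\in\{1/2,1/4,\dots\}$, \eqref{eq:Pi} thus gives
\[
\sup_{\mu\in[\lambda,2\lambda]}\|\Pi^\tau_\mu\|_\mu\lesssim\|\Pi^\tau_\lambda\|_\lambda+\int_\lambda^{2\lambda}\|B^\tau_\nu\|_\nu\dnu ,
\]
where $B^\tau=0$ for elementary trees. By Proposition~\ref{prop:ind} and \eqref{eq:path}, the right side has expectation $\lesssim\lambda^{|\tau|-2\gamma\Gamma-\eta/2}\prod[\varrho]$, the product running over the mollifiers of $\tau$. Since $2\gamma\Gamma<\eta/2$, summing over $\lambda$ yields
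\begin{equation}\label{eq:final}
\E\sup_\mu\mu^{\eta-|\tau|}\|\Pi^\tau_\mu\|_\mu\lesssim\prod[\varrho].
\end{equation}

Clearly $[\rho_\eps]\le1$. The function $\partial_\eps\rho_\eps$ is even in space and has integral zero. It has $L^1$ norm $O(1/\eps)$ and is supported in $|z|\lesssim\eps$. Since $\|Q_\mu(\cdot-z)-Q_\mu\|_{L^1}\lesssim1\wedge(|z|/\mu)$, it follows that $[\partial_\eps\rho_\eps]\lesssim\eps^{\gamma-1}$.

By multilinearity, $\partial_\eps\Pi^\tau_{\eps,\mu}$ is a sum of $j$ kernels, in each of which one mollifier is $\partial_\eps\rho_\eps$ and the others are $\rho_\eps$. So \eqref{eq:final} gives $\E\NN{\Pi_1}_\eta\lesssim1$ and $\E\NN{\partial_\eps\Pi_\eps}_\eta\lesssim\eps^{\gamma-1}$. The last bound is integrable on $(0,1]$, which completes the proof.
\end{proof}

\begin{thebibliography}{BCCH21}

\bibitem[BB23]{BB23} I.~Bailleul and Y.~Bruned. Random models for singular SPDEs. arXiv:2301.09596.

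\bibitem[BCCH21]{BCCH21} Y.~Bruned, A.~Chandra, I.~Chevyrev and M.~Hairer. Renormalising SPDEs in regularity structures. \emph{J. Eur. Math. Soc.} 23 (2021).

\bibitem[BHZ19]{BHZ19} Y.~Bruned, M.~Hairer and L.~Zambotti. Algebraic renormalisation of regularity structures. \emph{Invent. Math.} 215 (2019).

\bibitem[BMi25]{BMi25} Y.~Bruned and A.~Minguella. Renormalisation in the flow approach for singular SPDEs. arXiv:2504.04885.

\bibitem[BMo26]{BMo26} Y.~Bruned and N.~Moench. A general paracontrolled ansatz for singular SPDEs. arXiv:2608.09700.

\bibitem[CF24a]{CF24a} A.~Chandra and L.~Ferdinand. A flow approach to the generalized KPZ equation. arXiv:2402.03101.

\bibitem[CF24b]{CF24b} A.~Chandra and L.~Ferdinand. Rough differential equations in the flow approach. arXiv:2411.07157.

\bibitem[CH16]{CH16} A.~Chandra and M.~Hairer. An analytic BPHZ theorem for regularity structures. arXiv:1612.08138.

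\bibitem[DGR23]{DGR23} P.~Duch, M.~Gubinelli and P.~Rinaldi. Parabolic stochastic quantisation of the fractional $\Phi^4_3$ model in the full subcritical regime. arXiv:2303.18112.

\bibitem[Duc25a]{Duc25a} P.~Duch. Flow equation approach to singular stochastic PDEs. \emph{Probab. Math. Phys.} 6 (2025), 327--437.

\bibitem[Duc25b]{Duc25b} P.~Duch. Lecture notes on the flow equation approach to singular stochastic PDEs. arXiv:2511.07120.

\bibitem[FMM26]{FMM26} L.~Ferdinand, S.~Mackowiak and A.~Minguella. Stochastic PDE construction of some non-local or non-translation-invariant Anderson operators in the full subcritical regime. arXiv:2610.05391.

\bibitem[GN85]{GN85} G.~Gallavotti and F.~Nicol\`o. Renormalization theory in four-dimensional scalar fields I. \emph{Comm. Math. Phys.} 100 (1985).

\bibitem[Hai14]{Hai14} M.~Hairer. A theory of regularity structures. \emph{Invent. Math.} 198 (2014).

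\bibitem[HS24]{HS24} M.~Hairer and R.~Steele. The BPHZ theorem for regularity structures via the spectral gap inequality. \emph{Arch. Ration. Mech. Anal.} 248 (2024).

\bibitem[KM17]{KM17} A.~Kupiainen and M.~Marcozzi. Renormalization of generalized KPZ equation. \emph{J. Stat. Phys.} 166 (2017).

\bibitem[Kup16]{Kup16} A.~Kupiainen. Renormalization group and stochastic PDEs. \emph{Ann. Henri Poincar\'e} 17 (2016).

\bibitem[LOTT24]{LOTT24} P.~Linares, F.~Otto, M.~Tempelmayr and P.~Tsatsoulis. A diagram-free approach to the stochastic estimates in regularity structures. \emph{Invent. Math.} 237 (2024).

\bibitem[NPR09]{NPR09} I.~Nourdin, G.~Peccati and G.~Reinert. Second order Poincar\'e inequalities and CLTs on Wiener space. \emph{J. Funct. Anal.} 257 (2009).

\bibitem[Pol84]{Pol84} J.~Polchinski. Renormalization and effective Lagrangians. \emph{Nuclear Phys. B} 231 (1984).

\bibitem[SS26]{SS26} J.~Sauer and R.~Steele. Pathwise global-in-time existence for the generalised KPZ equation in the full subcritical regime. arXiv:2609.09096.

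\end{thebibliography}

\end{document}
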